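\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QT}{\operatorname{QType}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\so}{s^{\mathrm{odd}}}
\newcommand{\se}{s^{\mathrm{ev}}}

\begin{document}
\title[The range of the signed count of real bitangents]{The range of the signed count of real bitangents in higher genus and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

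\begin{abstract}
Kummer and McKean showed that the Larson--Vogt signed count of real bitangents to a plane quartic takes exactly the values $0,2,4,6,8$. We study the same question for the theta hyperplanes of real canonical curves. For all but at most seven topological types in each genus we find the exact range: it consists of all even integers between $-R$ and $R$, where $R$ is the number of real theta hyperplanes. For the remaining types of genus at least five, we find both ends of the range up to an absolute constant factor. We also give the exact range for plane curves of every degree.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which values the signed count of bitangents can take once the plane quartic is replaced by a curve of higher genus. Let $Q$ be a smooth real quartic and $L$ an auxiliary line. Larson and Vogt attach a sign to each real bitangent of $Q$. They show that the sum $s_L(Q)$ of these signs is never negative, and that it equals $4$ when $L$ misses $Q(\R)$~\cite{LV21}. Kummer and McKean proved their conjecture that the set of values of $s_L(Q)$ is $\{0,2,4,6,8\}$~\cite{KM24}.

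The count has been extended in two directions. Blomme found a formula for it on plane curves of any degree, which gives a second proof of the conjecture~\cite{Blo24}. (A different signed count for plane curves appears in~\cite{BBG24}.) Viewing $Q$ as a canonical curve, Kummer generalized the value $4$ to a signed count of contact hyperplanes that equals $2^{g-1}$ in genus $g$~\cite{Kum23}. Our main subject is the range of the count in genus $g$ when the auxiliary hyperplane is allowed to meet the real locus. We know of no earlier result on this for $g>3$.

Let $X\subset\PP^{g-1}$ be a real canonical curve such that $X(\R)$ has $k\geq1$ components. Put $a=1$ if $X(\C)\setminus X(\R)$ is connected and $a=0$ otherwise, and call $(g,k,a)$ the \emph{type} of $X$. Assume that every real odd theta characteristic has $h^0=1$, as is the case for all quartics and for general curves. These characteristics then give
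\[R=R(g,k,a):=2^{g-1}(2^{k-1}-1+a)\]
real \emph{theta hyperplanes} $B$, each cutting out a divisor $2D_B$ on $X$. Fix a point $p\in X(\R)$ on none of them. A real hyperplane $H$ is \emph{admissible} if it avoids $p$ and every $D_B$. Inside $(\PP^{g-1}\setminus H)(\R)$, let $\nu$ be the number of real points of $D_B$, with multiplicity, near which $X(\R)$ lies on the side of $B$ opposite to $p$. We set
\[\QT_H(B):=(-1)^{\nu}\qquad\text{and}\qquad s_H(X):=\sum_{B}\QT_H(B).\]
For odd $g$ the point $p$ plays no role, and for $g=3$ this is the count of Larson and Vogt (Remark~\ref{rem:qtype}). Write $\cS(g,k,a)$ for the set of values of $s_H(X)$ over all $(X,p,H)$ of the given type.

The results in genus three might suggest the bounds $0\leq s_H(X)\leq 2^g$. Both fail in every genus $g\geq5$, where the largest and smallest values have order $\pm4^g$.

\begin{thm}\label{main theorem}
Let $(g,k,a)$ be the type of a real curve with $g\geq3$ and $k\geq1$.
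\begin{enumerate}[(a)]
\item If $k\leq g-4$, or if $g$ is even and $k\leq g-2$, then
\[\cS(g,k,a)=\{-R,-R+2,\ldots,R-2,R\}.\]
\item If $k\leq g-2$, then $\max\cS(g,k,a)=R$.
\item If $g\geq5$, then for all $k$ and $a$ the set $\cS(g,k,a)\subset[-R,R]$ contains every even integer in $[-R/32,R/8]$.
\end{enumerate}
\end{thm}

Part (a) omits at most seven types in each genus, among them the curves with $g+1$ components. We do not determine the exact range for these types. The proof builds curves out of pieces of small genus, while keeping track of a sign for every real theta characteristic, even or odd.

For plane curves the range is much easier to find. The bounds in the next statement are direct consequences of Blomme's formula, and we supply curves that realize all values. The case $d=4$ is the theorem of Kummer and McKean.

\begin{thm}\label{plane theorem}
The signed counts of real bitangents to generic real plane curves of degree $d\geq3$ are exactly the even integers in $[0,d(d-2)]$ if $d$ is even, and in $[0,d(d-3)]$ if $d$ is odd.
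\end{thm}

\section{Some results on theta characteristics and plumbing}
Here we prepare the tools for Theorem~\ref{main theorem} that do not involve signs. Our real curves are smooth, projective, geometrically connected, and have real points. We call the components of $X(\R)$ \emph{ovals}. The types that occur are $(g,k,1)$ with $1\leq k\leq g$, and $(g,k,0)$ with $1\leq k\leq g+1$ and $k\equiv g+1\bmod 2$. A curve of type $(g,k,a)$ has $2^{g+k-1}$ real theta characteristics, of which $R(g,k,a)$ are odd~\cite[\S3 and Proposition~5.1]{GH81}.

We will use the following refinement by Kummer of a result of Vinnikov. When $a=0$, the two \emph{complex orientations} of $X(\R)$ are its orientations as the boundary of a component of $X(\C)\setminus X(\R)$. When $a=1$ there are none.

\begin{lem}[{\cite[Corollary~2.2]{Kum19}}]\label{lem:definite}
Every orientation of $X(\R)$ that is not a complex orientation is induced by a real holomorphic differential without real zeros.
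\end{lem}

Call a curve of genus $g\geq3$ \emph{general} if it is not hyperelliptic, all its theta characteristics have $h^0\leq1$, and the effective divisors of distinct odd theta characteristics are disjoint.

\begin{lem}\label{lem:general}
Every real curve of genus $g\geq3$ has arbitrarily small real deformations that are general.
\end{lem}
\begin{proof}
The first two conditions hold on a dense Zariski open subset of $\mathcal{M}_g$ (see~\cite{Har82} for the second). The monodromy group $\mathrm{Sp}_{2g}(\mathbb{F}_2)$ is doubly transitive on odd theta characteristics, so the space of curves with an ordered pair of distinct odd characteristics is irreducible. On this space it is an open condition that both have $h^0=1$ and that their divisors are disjoint. The condition is satisfied by two disjoint sets of $g-1$ Weierstrass points on a hyperelliptic curve. Thus the curves that are not general lie in a proper closed subvariety of $\mathcal{M}_g$. Its preimage in the Kuranishi space of a real curve is a proper analytic subset, which cannot contain a nonempty open set of real points.
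\end{proof}

\begin{lem}\label{lem:support}
Let $M$ be a closed one-dimensional manifold, $S\subset M$ a finite set, and $\varphi\colon M\to\R^n$ a smooth injection. Assume that $\varphi'\neq0$ at every point where $\lambda\circ\varphi$ is minimal for some linear form $\lambda\neq0$. Then for almost every $\lambda$, the minimum of $\lambda\circ\varphi$ is attained at a single point, which is a nondegenerate critical point outside $S$.
\end{lem}
\begin{proof}
The minimizer is unique wherever the concave function $\lambda\mapsto\min\lambda\circ\varphi$ is differentiable, hence almost everywhere. By Sard's theorem, almost every $\lambda\circ\varphi$ is a Morse function on $\{\varphi'\neq0\}$. Finally, a given point with $\varphi'\neq0$ is critical only for $\lambda$ in a hyperplane.
\end{proof}

Next we recall how to plumb two real curves $Z$ and $T$ at real points $q\in Z$ and $o\in T$. Choose real local coordinates $u$ at $q$ and $v$ at $o$, defined for $|u|,|v|<r$. For small $t>0$, delete the discs $|u|\leq t/r$ and $|v|\leq t/r$, and identify the remaining annuli by $uv=t$. This produces a real curve $X_t$ in which the ovals through $q$ and $o$ have merged. Its type is
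\begin{equation}\label{eq:type}
(g_Z+g_T,\ k_Z+k_T-1,\ \max(a_Z,a_T)).
\end{equation}
As on any connected sum, the theta characteristics $\theta$ of $X_t$ correspond bijectively to pairs $(\theta_Z,\theta_T)$, and parities add (see~\cite{Cor89}). Moreover, $\theta$ is real if and only if $\theta_Z$ and $\theta_T$ are.

Whenever a theta characteristic $\theta$ and a point $p$ satisfy $h^0(\theta(p))=1$, we let $\psi_{\theta,p}$ be a spanning section, regarded as a meromorphic section of $\theta$. Riemann--Roch gives $h^0(\theta(-p))=0$. So $\psi_{\theta,p}$ has a simple pole at $p$ if $\theta$ is even, and it is holomorphic and nonzero at $p$ if $\theta$ is odd.

The next lemma describes these sections on $X_t$. It uses the standard twisting of line bundles on a nodal curve. The condition in (iii) is an analogue of the global residue condition of~\cite{BCGGM18}.

\begin{lem}\label{lem:limit}
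Let $p\in T\setminus\{o\}$. Assume that $h^0(\theta_Z(q))=h^0(\theta_T(p))=1$ and $\psi_{\theta_T,p}(o)\neq0$. Then $h^0(X_t,\theta(p))=1$ for small $t$, and $\psi_{\theta,p}$ has no zeros on the neck $|u|,|v|<\rho$, for some $\rho>0$ independent of $t$. As $t\to0$, suitable multiples of $\psi_{\theta,p}$ converge to $\psi_{\theta_Z,q}$ on $Z\setminus\{q\}$. Other multiples converge on $T\setminus\{o\}$ to a section $\chi$, where
\begin{enumerate}[(i)]
\item $\chi=\psi_{\theta_T,p}$ if $\theta_Z$ is even;
\item $\chi=\psi_{\theta_T,o}$ if $\theta_Z$ is odd and $\theta_T$ is even;
\item if both are odd, $\chi$ is the section of $\theta_T(o+p)$, unique up to scaling, that has a pole at $o$ and whose square has no residue there.
\end{enumerate}
The convergence is locally uniform, as sections of $\theta_Z$ and $\theta_T(p)$ respectively.
\end{lem}
\begin{proof}
Letting $t$ run through a complex disc gives a family with central fiber $Z\cup T$, whose total space has coordinates $(u,v)$ at the node. Define a line bundle $\mathcal{L}$ on it as follows. Away from the node, take the pullbacks of $\theta_Z$ and $\theta_T(p)$. Near the node, take a trivial bundle whose generator $e$ is identified with $u^{-1}\sqrt{du}$ on one side and with $\sqrt{dv}$ on the other. Since $u^{-2}du=-t^{-1}dv$ on $X_t$, we have $\mathcal{L}|_{X_t}\cong\theta(p)$.

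A section of $\mathcal{L}$ on the central fiber is a pair of sections of $\theta_Z(q)$ and $\theta_T(p)$ that agree at the node. Agreement is a nontrivial condition because $\psi_{\theta_T,p}(o)\neq0$. Thus $h^0=1$ on the central fiber, and $h^1=0$ by Riemann--Roch. By cohomology and base change, there is a section $\Psi$ of $\mathcal{L}$ that spans $H^0$ on every nearby fiber. Write $\Psi=F(u,v)e$ near the node.

If $\theta_Z$ is even, then $F(0,0)\neq0$, and $\Psi$ restricts to nonzero multiples of $\psi_{\theta_Z,q}$ and $\psi_{\theta_T,p}$. This settles case (i).

If $\theta_Z$ is odd, then $\Psi$ vanishes on $T$, and we may assume that it restricts to $\psi_{\theta_Z,q}$ on $Z$. Hence $F=uF_1$ with $F_1(0,0)\neq0$, so there are again no zeros on the neck. The section $\Psi/t$ is holomorphic along $T\setminus\{o\}$. Its restriction $\chi$ to $T$ equals $v^{-1}F_1(0,v)\sqrt{dv}$ near $o$. Stokes' theorem for the holomorphic differential $\Psi|_{X_t}\cdot\psi_{\theta_Z,q}$ on $Z\setminus\{|u|<\rho\}$ gives
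\[\oint_{|u|=\rho}F_1(u,t/u)\,F_1(u,0)\,du=0.\]
Differentiating at $t=0$, we find $\partial_vF_1(0,0)=0$. So $\chi$ has no constant term at $o$, which means that $\chi^2$ has no residue there.

The space $H^0(\theta_T(o+p))$ has dimension two, and the constant term at $o$ is a linear form on it that is nonzero on $\psi_{\theta_T,p}$. Hence $\chi$ spans its kernel, which proves (iii). If $\theta_T$ is even, the kernel contains $\psi_{\theta_T,o}$ by the residue theorem, which proves (ii).
\end{proof}

\section{Finding the range for canonical curves}
We start by restating the QType in terms of differentials. In this form it also applies to even theta characteristics. If a real rational function $f$ has even order at a real point $z$, let $\sign_z(f)$ be its sign on a punctured real neighborhood of $z$.

\begin{defn}\label{def:sign}
Let $\omega$ be a real meromorphic differential with even order at $p\in X(\R)$. Let $\psi$ be a meromorphic section of a theta characteristic whose divisor is invariant under conjugation. Assume that $\omega$ is regular and nonzero at each real zero $z\neq p$ of $\psi$. Choose a real differential $\eta$ proportional to $\psi^2$ with $\sign_p(\eta/\omega)=+1$. The \emph{sign of $\psi$} is
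\[\eps_{\omega,p}(\psi):=\prod_{z}\sign_z(\eta/\omega)^{\ord_z\psi},\]
where $z$ runs over the real zeros of $\psi$.
\end{defn}

\begin{rem}\label{rem:qtype}
Suppose that $\omega$ and $\eta$ are holomorphic and define an admissible hyperplane $H$ and a theta hyperplane $B$. Then $\eta/\omega$ is an affine equation of $B$ that is positive at $p$, so $\eps_{\omega,p}(\psi)=\QT_H(B)$. Replacing $\eta$ by $-\eta$ would multiply the product by $(-1)^{g-1}$, which is why $p$ is irrelevant for odd $g$.

For a quartic $f(x,y)=0$ with bitangent $y=0$, the curve near a real point of tangency $z_i$ is $y=-f(x,0)/f_y(z_i)$ to leading order. As $f(x,0)$ does not change sign, our sign is that of $f_y(z_1)f_y(z_2)$. Both are $+1$ if the $z_i$ are not real. So we recover~\cite[Definition~1.2]{LV21}.
\end{rem}

\begin{defn}
A \emph{marked curve of order $m$} is a triple $(X,\omega,p)$, where $\omega$ is a real holomorphic differential vanishing to even order $m\geq0$ at $p\in X(\R)$. We require that for every real theta characteristic $\theta$, we have $h^0(\theta(p))=1$ and the sign $\eps(\theta):=\eps_{\omega,p}(\psi_{\theta,p})$ is defined. The sums of $\eps(\theta)$ over the odd and over the even real characteristics are denoted by $\so$ and $\se$. The marked curve is \emph{positive} if $\eps(\theta)=+1$ for all real $\theta$.
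\end{defn}

The plan is as follows. We first check that $\cS(g,k,a)$ has no gaps, so that only extreme values need to be constructed. We then show that signs multiply under plumbing. Two explicit curves do most of the remaining work. An elliptic curve adds an oval while keeping all signs positive, and a curve of genus two reverses all signs at once.

The absence of gaps comes from moving the hyperplane across one point of tangency at a time, as Larson and Vogt do for quartics.

\begin{lem}\label{lem:interval}
Let $g\geq3$.
\begin{enumerate}[(a)]
\item For a marked curve of type $(g,k,a)$ we have $\so\in\cS(g,k,a)$. If its order is nonzero, then also $(-1)^{g-1}\so\in\cS(g,k,a)$.
\item The set $\cS(g,k,a)$ consists of even integers in $[-R,R]$, and it contains every even integer between any two of its elements.
\end{enumerate}
\end{lem}
\begin{proof}
For odd $\theta$, the differential $\omega$ is nonzero at all real zeros of $\psi_{\theta,p}$. If $\omega(p)=0$, add to $\omega$ a small multiple of a real holomorphic differential that is nonzero at $p$. Depending on the sign of the multiple, this keeps or reverses all the normalizations in Definition~\ref{def:sign}. The sum of the odd signs becomes $\so$ or $(-1)^{g-1}\so$. It is now unchanged by small deformations of $(X,\omega,p)$. Indeed, the divisors $D_B$ move continuously, and two real points that become nonreal carry the same factor. By Lemma~\ref{lem:general} we can make $X$ general and $\omega$ admissible. This proves (a).

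Each count is a sum of $R$ signs, and $R$ is even. For the rest of (b) we may assume $R>0$, so that the real locus has an orientation that is not complex. Let $s_1,s_2$ be the counts of $(X_i,\omega_i,p_i)$ for $i=1,2$, where we may take $X_i$ general. There is an orientation-preserving diffeomorphism $X_1(\C)\to X_2(\C)$ that commutes with conjugation and sends $p_1$ to $p_2$. By Lemma~\ref{lem:definite} we can choose admissible differentials $\omega_i'$ without real zeros whose orientations correspond under this map.

We claim that $\omega_1'$ and $\omega_2'$ have the same count $c$. For a differential without real zeros and with a given orientation, the sign of $\theta$ depends on only two things. One is the parity of the degree of $\theta$ on each oval. The other is the orientation of the real locus, up to global reversal, given by the square of a real meromorphic section of $\theta$. Both are locally constant in families of real curves, as is the parity of $\theta$. Interpolating between conjugation-invariant metrics joins our two complex structures by such a family, and the claim follows.

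Negating $\omega_i$ does not affect its count, so assume that $\omega_i/\omega_i'$ is positive at $p_i$. Join $\omega_i$ to $\omega_i'$ by a generic path of real differentials that do not vanish at $p_i$. The count changes only on the hyperplanes $\{\omega(z)=0\}$, where $z$ is a real point of some $D_B$. Since $X_i$ is general, these hyperplanes are distinct and each belongs to a single $B$. So each crossing changes the count by at most $2$, and every even integer between $s_i$ and $c$ occurs.
\end{proof}

We now specify the pieces that will be attached to a marked curve.

\begin{defn}
Let $m,m'\geq0$ be even. A \emph{tail from order $m$ to order $m'$} consists of a real curve $T$, distinct points $o,p$ on one oval, and a real meromorphic differential $\tau$, subject to the following conditions.
\begin{itemize}
\item The only pole of $\tau$ is $o$, it has order $m+2$, and $\ord_p\tau=m'$.
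\item On one (hence each) arc from $o$ to $p$, the number of zeros of $\tau$ of odd order is even.
\item Each real $\theta_T$ satisfies $h^0(\theta_T(p))=1$ and $\psi_{\theta_T,p}(o)\neq0$, and $\eps_{\tau,p}(\chi)$ is defined for the corresponding sections $\chi$ in Lemma~\ref{lem:limit}.
\end{itemize}
The tail is \emph{positive} if all these signs are $+1$, and \emph{negative} if all are $-1$.
\end{defn}

To attach such a tail to a marked curve $(Z,\omega,q)$ of order $m$, we plumb the differentials as in~\cite{BCGGM18}. Since $m+1$ is odd and $\tau$ has no residue, there are real coordinates with $\omega=u^m\,du$ and $\tau=-v^{-m-2}\,dv$. Then $\omega=t^{m+1}\tau$ on the annulus $uv=t$. So $\omega$ and $t^{m+1}\tau$ glue to a real holomorphic differential $\omega_t$ on $X_t$.

\begin{lem}\label{lem:multiply}
For small $t>0$, the triple $(X_t,\omega_t,p)$ is a marked curve of order $m'$. For each real $\theta=(\theta_Z,\theta_T)$, with $\chi$ as in Lemma~\ref{lem:limit}, we have
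\[\eps(\theta)=\eps(\theta_Z)\cdot\eps_{\tau,p}(\chi).\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:limit} gives $h^0(\theta(p))=1$. Let $\eta_t$ be a real differential proportional to $\psi_{\theta,p}^2$ such that $\eta_t/\omega_t$ is positive near $p$. This function changes sign exactly at the real zeros of $\omega_t$ of odd order. There are none of these on the neck, and there is an even number on each arc from $p$ to the neck. So $\eta_t/\omega_t$ is positive on the real part of the neck. Consequently, positive multiples of $\eta_t$ converge on $Z\setminus\{q\}$ and on $T\setminus\{o\}$ to the normalized differentials that define $\eps(\theta_Z)$ and $\eps_{\tau,p}(\chi)$.

Each zero of $\psi_{\theta,p}$ tends to a zero of $\psi_{\theta_Z,q}$, to a zero of $\chi$, or to $p$. Real zeros near $p$ contribute $+1$, and $\omega_t$ has no zeros near $p$ other than $p$ itself. Zeros with a nonreal limit are nonreal. Now let $z\neq p$ be a real zero of $\psi_{\theta_Z,q}$ or $\chi$ of multiplicity $\mu$. On a fixed neighborhood of $z$, the differential $\omega_t$ has no zeros, and $\eta_t/\omega_t$ has the same sign as its limit. By conjugation symmetry, the number of real zeros of $\psi_{\theta,p}$ in this neighborhood is congruent to $\mu$ modulo $2$. They therefore contribute the same factor as $z$.
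\end{proof}

Our first tails have genus one. The essential one is $E_+$, which reproduces the double zero that it is attached to and can thus be used any number of times.

\begin{lem}\label{lem:elliptic}
There are tails of type $(1,2,0)$ with the following properties.
\begin{enumerate}[(a)]
\item $E_+$ goes from order $2$ to order $2$ and is positive.
\item $E_0$ goes from order $2$ to order $4$.
\item $E_-$ goes from order $4$ to order $0$.
\end{enumerate}
If a marked curve of the appropriate order has $\so=\se=\sigma$, then attaching $E_+$ gives $\so=\se=4\sigma$, attaching $E_0$ gives $\so=\se=2\sigma$, and attaching $E_-$ gives $\so=-2\sigma$.
\end{lem}
\begin{proof}
Let $E$ be the curve $y^2=x^3-36x$, with origin $o$ at infinity and group law $\oplus$. Put $(e_1,e_2,e_3)=(-6,0,6)$ and $w_i=(e_i,0)$. The bounded oval contains $w_1$ and $w_2$, and the unbounded oval contains $w_3$ and $o$. Let $p=(x_p,y_p)$ be a point of the unbounded oval with $y_p\neq0$. All four theta characteristics are real.

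For the even characteristic $\mathcal{O}(w_i-o)$, the squares of the sections in cases (i) and (ii) of Lemma~\ref{lem:limit} are
\[(x(\,\cdot\ominus p)-e_i)\,\frac{dx}{y}\qquad\text{and}\qquad(x-e_i)\,\frac{dx}{y}.\]
The sections vanish only at $p\oplus w_i\neq o$ and at $w_i$ respectively. The coefficients of $dx/y$ are nonnegative on the unbounded oval. On the bounded oval they are nonnegative for $i=1$ and nonpositive for $i=2$.

For the odd characteristic, the section in case (i) is $\sqrt{dx/y}$, which has no zeros. The section in case (iii) is
\[\chi_0=\frac{y+y_p}{x-x_p}\sqrt{dx/y}.\]
Indeed, $\chi_0^2$ is the sum of the exact form $2y_p\,dx/(x-x_p)^2$ and a form that is odd under $y\mapsto-y$, so it has no residue at $o$. When $p=(12,36)$, the zeros of $\chi_0$ satisfy $x^2+12x+108=0$ and are not real, and
\[p\oplus w_1=(-2,-8),\qquad p\oplus w_2=(-3,9),\qquad p\oplus w_3=(18,-72).\]
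In each case below we take $\tau=G\,dx/y$ for a function $G$.

For $E_+$, let $p=(12,36)$ and $G=2x^2+7x-12-10y$. Then $G$ has a pole of order four at $o$. It vanishes at least doubly at $p$, where $dy/dx=11/2$. Moreover,
\[G(w_1)=18,\qquad G(p\oplus w_1)=62,\qquad G(w_2)=-12,\qquad G(p\oplus w_2)=-105.\]
In particular the other two zeros of $G$ lie on the bounded oval. So the zero at $p$ is exactly double, and $G\geq0$ on the unbounded oval. Comparing the four values with the signs of the coefficients above, we see that every sign is $+1$.

For $E_0$, let $p$ be a point of order four on the unbounded oval, and let $G$ be a real function with divisor $4p-4o$. Then $G$ does not change sign on either oval. In each of the cases (i) and (ii), the signs for $i=1,2$ are opposite and the sign for $i=3$ is $+1$. So the three even characteristics contribute $1$ in total. The function $(y+y_p)/(x-x_p)$ has no poles on the bounded oval, and hence an even number of zeros there. Thus $\chi_0$ has sign $+1$.

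For $E_-$, let $p=(12,36)$ and $G=(x^2-1)(x-7)$. Then $G$ has a pole of order six, is positive for $x\geq12$, and is nonzero at each $p\oplus w_i$. Its signs at $w_1,w_2,w_3$ are $-,+,-$. So all three sections in case (ii) have sign $-1$.

The last assertion now follows from Lemma~\ref{lem:multiply}. For instance, attaching $E_-$ gives $\so=-3\sigma+\sigma$.
\end{proof}

The remaining tails live on a single curve of genus two that has no real odd theta characteristics.

\begin{lem}\label{lem:genus two}
The following exist in type $(2,1,0)$:
\begin{enumerate}[(a)]
\item a positive marked curve of order $0$;
\item a negative tail $T_-$ from order $2$ to order $0$;
\item positive tails from order $0$ to order $0$, and from order $0$ to order $2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the curve $y^2=f(x)$, where $f=(x^2+16)(x^4+4)$. Let $o$ and $o'$ be the points at infinity where $y/x^3$ equals $1$ and $-1$. The map $x$ exhibits $T(\R)$ as the full preimage of $\PP^1(\R)$, and as a connected unramified double cover of it. So $T$ has type $(2,1,0)$. Its four real theta characteristics are even, and hence have $h^0=0$.

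Suppose that $f=A^2+B^2$ with $A$ a real monic cubic and $B$ a real quadratic. Then $\eta=(y+A)\,dx/y$ has divisor $2z_1+2z_2-2o$, where $z_1,z_2$ are the points with $B=0$ and $y=-A$. Thus $\eta$ is proportional to $\psi_{\theta,o}^2$ for a real $\theta$. All four characteristics arise in this way, as the following table shows. Its last column lists the values of $N=xy+x^4+8x^2+1$ at $z_1,z_2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\toprule
A & B & z_1,\ z_2 & N\\
\midrule
x^3-10x & 6x^2-8 & \pm\bigl(\tfrac{2}{\sqrt3},\tfrac{52}{3\sqrt3}\bigr) & 25,\ 25\\
x^3+6x & 2x^2-8 & \pm(2,-20) & 9,\ 9\\
x^3+8 & 4x^2-2x & (0,-8),\ \bigl(\tfrac12,-\tfrac{65}{8}\bigr) & 1,\ -1\\
x^3-8 & 4x^2+2x & (0,8),\ \bigl(-\tfrac12,\tfrac{65}{8}\bigr) & 1,\ -1\\
\bottomrule
\end{array}
\]
We have $\eta/dx=1+A/y\geq0$ on $T(\R)$. So the sign of $\psi_{\theta,o}$ with respect to a differential $h\,dx$ is the sign of $h(z_1)h(z_2)$, whatever the base point.

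For $h=(x-1)/y$ this product is positive in every row. The differential $h\,dx$ is holomorphic and nonzero at $o$, so $(T,h\,dx,o)$ proves (a).

For $h=N/y$ the product is negative in every row. Near $o'$ we have $y=-x^3-8x+O(1/x)$. So the only pole of $h\,dx$ is $o$, and it has order three. Let $\tau$ be the sum of $h\,dx$ and a small multiple of a real differential whose only pole is one of order four at $o$. The four signs are still $-1$. Choose $p\neq o$ real and close to $o$. The zeros of $\psi_{\theta,p}$ are then close to those of $\psi_{\theta,o}$, so these sections are nonzero at $o$ and also have sign $-1$. This proves (b).

For (c), let $S$ consist of $o$ and the eight points in the table. For $p\notin S$ and real $\theta$, Serre duality gives $h^0(\theta(p-o))=h^0(\theta(o-p))=0$, so $\psi_{\theta,p}(o)\neq0$. Since $T(\R)$ is connected, any real $\tau$ with a double pole at $o$, no other pole, and no real zero except one of even order at $p$ defines a positive tail. The differential $\tau_0=(y+x^3)\,dx/y$ has no real zeros at all, because $f-x^6$ is a positive polynomial of degree four. This gives the first tail.

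For the second, consider $\varphi=(1,x)/(y+x^3)\colon T(\R)\to\R^2$. It vanishes only at $o$. It is injective, and it is an immersion away from $o$, since $x$ and $y$ can be recovered from it. For $\lambda\neq0$ the function $\lambda\circ\varphi$ changes sign, so its minimum $\mu$ is negative. By Lemma~\ref{lem:support} we can choose $\lambda$ so that the only real zero of $\tau=(\lambda\circ\varphi-\mu)\tau_0$ is a double zero at a point $p\notin S$. As $\tau+\mu\tau_0$ is holomorphic, $\tau$ has the required pole.
\end{proof}

We also need marked curves with a double zero to start from. These come from supporting hyperplanes.

\begin{lem}\label{lem:start}
\leavevmode
\begin{enumerate}[(a)]
\item For each type $(h,1,a)$ with $h\geq3$, there is a positive marked curve of order $2$.
\item For each type $(3,k,a)$, there is a marked curve of order $2$ with $\so=\se=4$.
\end{enumerate}
\end{lem}
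\begin{proof}
Let $X$ be a general real curve of genus $h\geq3$ whose type is not $(h,1,0)$. By Lemma~\ref{lem:definite}, the canonical embedding places $X(\R)$ in an affine chart $\R^{h-1}$. Apply Lemma~\ref{lem:support}, with $S$ the set of real points on the divisors of the odd theta characteristics. We obtain a real holomorphic differential $\omega$ whose only real zero is a double zero at a point $p\notin S$. Then $(X,\omega,p)$ is a marked curve of order $2$. If $X(\R)$ is connected, then no function $\eta/\omega$ in Definition~\ref{def:sign} changes sign, so the marked curve is positive. This proves (a) for $a=1$.

If $a=0$ in (a), then $h\geq4$ is even. Start with the marked curve of Lemma~\ref{lem:genus two}(a). Attach $h/2-2$ copies of the first tail of Lemma~\ref{lem:genus two}(c), followed by one copy of the second. The result is positive by Lemma~\ref{lem:multiply}.

For (b), take the marked curve of the first paragraph with $h=3$. Moving the supporting line off $X(\R)$ preserves the odd signs, so $\so=4$ by~\cite[Theorem~1]{LV21}. Let $X_1,\ldots,X_{k-1}$ be the ovals that do not contain $p$. For real $\theta$, let $(-1)^{\alpha_i}$ be the sign of $\eta/\omega$ on $X_i$, and let $\beta_i$ be the degree of $\theta$ on $X_i$ modulo $2$. Then $\eps(\theta)=(-1)^{\sum\alpha_i\beta_i}$. Twisting $\theta$ by a real $2$-torsion class shifts $(\alpha,\beta)$ by the signs and parities of that class. The resulting homomorphism from the real $2$-torsion group to $\mathbb{F}_2^{k-1}\times\mathbb{F}_2^{k-1}$ is surjective (\cite[Lemma~5.1]{Kum23}, following Geyer and Martens). So each pair $(\alpha,\beta)$ occurs $2^{4-k}$ times, and $\so+\se=2^{4-k}\cdot2^{k-1}=8$.
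\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Throughout, types are computed by~\eqref{eq:type} and signs by Lemma~\ref{lem:multiply}. Lemma~\ref{lem:interval}(a) turns each marked curve into an element of $\cS(g,k,a)$.

Suppose that $k\leq g-2$. By Lemma~\ref{lem:start}(a) there is a positive marked curve of order $2$ and type $(g-k+1,1,a)$. Attach $k-1$ copies of $E_+$, one after another. The result is a positive marked curve of order $2$ and type $(g,k,a)$, so $R\in\cS(g,k,a)$. This proves (b). If $g$ is even, Lemma~\ref{lem:interval}(a) also gives $-R\in\cS(g,k,a)$.

Suppose that $k\leq g-4$. The previous paragraph provides a positive marked curve of order $2$ and type $(g-2,k,a)$. Attaching $T_-$ gives a marked curve of type $(g,k,a)$ on which every sign is $-1$. So again $-R\in\cS(g,k,a)$. Part (a) now follows from Lemma~\ref{lem:interval}(b).

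For (c) we may assume $g\geq5$ and $k\geq g-3$. First let $k\geq g-2$, and start with the marked curve of type $(3,k-g+3,a)$ from Lemma~\ref{lem:start}(b). By Lemma~\ref{lem:elliptic}, attaching $g-3$ copies of $E_+$ gives $\so=2^{2g-4}$. Attaching instead $g-5$ copies of $E_+$, then $E_0$, and then $E_-$ gives $\so=-2^{2g-6}$. Both curves have type $(g,k,a)$.

If $k=g-3$, then $R$ occurs by (b). Start with the marked curve of type $(3,2,a)$ from Lemma~\ref{lem:start}(b), and attach $g-5$ copies of $E_+$ and then $T_-$. This gives type $(g,g-3,a)$ and $\so=-2^{2g-6}$. Since $R<2^{2g-1}$ for every type, Lemma~\ref{lem:interval}(b) completes the proof.
\end{proof}

\section{Finding the range for plane curves}
Let $C\subset\PP^2$ be a generic real curve of degree $d$ and $L$ a generic real line. A real bitangent $B$ has sign $-1$ if it touches $C$ at two real points near which $C(\R)$ lies on opposite sides of $B$ in $(\PP^2\setminus L)(\R)$. Otherwise it has sign $+1$. Let $s_L(C)$ be the sum of the signs.

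Suppose that $L$ meets $C$ in $r$ real points, and that the tangent line at the $i$th of these meets $C$ in $n_i$ further real points. By combining a projective version of the Fabricius-Bjerre formula with Klein's formula, Blomme proved~\cite[Theorem~4.1]{Blo24} that
\begin{equation}\label{eq:blomme}
s_L(C)=\frac{d(d-2)}{2}+\frac{r(r-2)}{2}-\sum_{i=1}^r n_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{plane theorem}]
The number $\frac12d(d-2)(d^2-9)$ of complex bitangents is even, so $s_L(C)$ is even. Since $n_i\leq d-2$ and $d-r$ is even, \eqref{eq:blomme} gives $s_L(C)\geq\frac12(d-r)(d-r-2)\geq0$. Since $r\leq d$, it gives $s_L(C)\leq d(d-2)$. If $d$ is odd, then $r$ is odd and each $n_i\geq1$, so $s_L(C)\leq\frac12\bigl(d(d-2)+r(r-4)\bigr)\leq d(d-3)$.

To realize the values, choose pairwise nonparallel affine lines $\ell_1,\ldots,\ell_d$ at distinct positive distances from the origin. Let $h$ be a product of equations of $\lfloor d/2\rfloor-1$ distinct circles centered at the origin, none tangent to any $\ell_i$. If $d$ is odd, multiply $h$ by the equation of a general line. Then $h$ has degree $d-2$, and it has $d-2$ simple zeros on each complex affine line $\ell_i$.

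The curve $\ell_1\cdots\ell_d+h=0$ meets the line at infinity transversely in $d$ real points. Its tangent lines there are the $\ell_i$, and $n_i$ is the number of real zeros of $h$ on $\ell_i$. These numbers are unchanged by a small perturbation that makes the curve generic. By the choice of its radius, each circle can meet any prescribed number of the $d$ lines. So $\sum n_i$ takes every even value in $[0,d(d-2)]$ when $d$ is even, and every odd value in $[d,d(d-2)]$ when $d$ is odd. By~\eqref{eq:blomme} we have $s_L(C)=d(d-2)-\sum n_i$, so all the stated values occur.
\end{proof}

\begin{thebibliography}{BCGGM18}

\bibitem[BCGGM18]{BCGGM18}
Matt Bainbridge, Dawei Chen, Quentin Gendron, Samuel Grushevsky, and Martin M\"oller.
\newblock Compactification of strata of Abelian differentials.
\newblock {\em Duke Math. J.}, 167(12):2347--2416, 2018.

\bibitem[Blo24]{Blo24}
Thomas Blomme.
\newblock On the double tangent of projective closed curves.
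\newblock {\em arXiv preprint arXiv:2409.14727}, 2024.

\bibitem[BBG24]{BBG24}
Thomas Blomme, Erwan Brugall\'e, and Cristhian Garay.
\newblock Bitangents of real algebraic curves: signed count and constructions.
\newblock {\em arXiv preprint arXiv:2402.03993}, 2024.

\bibitem[Cor89]{Cor89}
Maurizio Cornalba.
\newblock Moduli of curves and theta-characteristics.
\newblock In {\em Lectures on Riemann surfaces (Trieste, 1987)}, pages 560--589. World Scientific, 1989.

\bibitem[GH81]{GH81}
Benedict~H. Gross and Joe Harris.
\newblock Real algebraic curves.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 14(2):157--182, 1981.

\bibitem[Har82]{Har82}
Joe Harris.
\newblock Theta-characteristics on algebraic curves.
\newblock {\em Trans. Amer. Math. Soc.}, 271(2):611--638, 1982.

\bibitem[Kum19]{Kum19}
Mario Kummer.
\newblock Totally real theta characteristics.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 198(6):2141--2150, 2019.

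\bibitem[Kum23]{Kum23}
Mario Kummer.
\newblock A signed count of 2-torsion points on real abelian varieties.
\newblock {\em arXiv preprint arXiv:2301.10621}, 2023.

\bibitem[KM24]{KM24}
Mario Kummer and Stephen McKean.
\newblock Bounding the signed count of real bitangents to plane quartics.
\newblock {\em Manuscripta Math.}, 173(3--4):1003--1013, 2024.

\bibitem[LV21]{LV21}
Hannah Larson and Isabel Vogt.
\newblock An enriched count of the bitangents to a smooth plane quartic curve.
\newblock {\em Res. Math. Sci.}, 8(2):Paper No. 26, 2021.

\end{thebibliography}
\end{document}
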